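\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title[Binomial coefficients and quadratic fields]{Binomial Coefficients and Quadratic Fields:\\ Ramified Primes and Higher Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a real quadratic field $E$ of discriminant $d$ and $\rho=\pm1$, Z.-W. Sun evaluated
$\prod_{0<c<d,\ (\frac dc)=\rho}\binom{p-1}{\fl{pc/d}}$ modulo $p^2$ at the odd primes $p\nmid d$.
We remove the restriction $p\nmid d$ and give exact $p$-adic formulae for the product at every odd prime.
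We also show that the modulus $p^2$ is sharp in two senses: for each $p>3$ as $E$ varies, and, once the rows $pn-1$ of Pascal's triangle are admitted, for all but finitely many $E$ at a positive proportion of the primes $p$.
\end{abstract}

\maketitle

\section{Introduction}

For an odd prime $p$ and a positive integer $m$, put $\Pi(m)=\prod_{0<c<m}\binom{p-1}{\fl{pc/m}}$.
When $p\nmid m$, A. Granville [G, (1.15)] showed that
\begin{equation}\label{gran}
\Pi(m)\equiv(-1)^{(m-1)(p-1)/2}(m^p-m+1)\pmod{p^2}.
\end{equation}
Z.-W. Sun [S] split such a product according to the character of a real quadratic field in which $p$ is unramified. He found that the class number and the fundamental unit govern the two parts modulo $p^2$. Later X. Lin [L, Section 4] expanded the individual binomial coefficients to all orders in $p$-adic $L$-values, still for $p\nmid m$. Related congruences to composite moduli appear in [ZCC] and [TZ]. Two questions seem to have remained open: what happens at the ramified primes, and whether a formula of Sun's kind can hold to a higher modulus. We address both.

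We fix a real quadratic field $E$ with discriminant $d$, class number $h$ and fundamental unit $\ve=(a+b\sqrt d)/2>1$. Write $\bar\ve$ for the conjugate of $\ve$, $N(\ve)$ for its norm, and $u_n=(\ve^n-\bar\ve^n)/(\ve-\bar\ve)$ for the associated Lucas sequence. Let $\chi=(\frac d\cdot)$. For $\rho=\pm1$ and positive integers $m,n$ define
\[
P_\rho(n)=\prod_{\substack{0<c<d\\ \chi(c)=\rho}}\binom{n-1}{\fl{nc/d}},\qquad
M(m)=\prod_{e\mid m}e^{e\mu(m/e)}=m^{\varphi(m)}\prod_{\ell\mid m}\ell^{\varphi(m)/(\ell-1)}.
\]
The letter $\ell$ always denotes a prime, $\{x\}$ is the fractional part of $x$, and $B_n(x)$ is the $n$th Bernoulli polynomial. The bracket $[A]$ is $1$ or $0$ according as the statement $A$ is true or false.

Here is our extension of Sun's congruence.

\begin{theorem}\label{T1}
Let $p$ be any odd prime, let $\rho=\pm1$, and let $2^\alpha\,\|\,d$. Put
\begin{align*}
F&=(\alpha+[\alpha>0])(2^{p-1}-1)+\sum_{\ell\mid d,\ \ell>2}\frac{\ell^p-\ell}{\ell-1},\\
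W&=\begin{cases}\frac12\chi(p)^{[N(\ve)=1]}u_{p-\chi(p)}\,bdh&\text{if }p\nmid d,\\[2pt]
-bdh/(2a)&\text{if }p\mid d.\end{cases}
\end{align*}
Then
\begin{equation}\label{modp2}
(-1)^{[d=p](p-1)/4}P_\rho(p)\equiv1+\frac{\varphi(d)}2F+\rho W\pmod{p^2}.
\end{equation}
If $p>3$ and $p\nmid d$, then moreover
\begin{equation}\label{modp3}
P_\rho(p)\equiv\Big(\frac{M(d)}p\Big)M(d)^{(p-1)/2}\Big(1+\rho W+\frac{W^2}2\Big)+p^2\Theta_\rho\pmod{p^3},
\end{equation}
where
\[
\Theta_\rho=\frac1{2d}\sum_{\substack{0<c<d\\ \chi(c)=\rho}}c\,B_{p-2}\Big(\Big\{\frac{pc}d\Big\}\Big).
\]
\end{theorem}

\begin{remark}
The case $p\nmid d$ of \eqref{modp2} is Theorem 1.1 of [S]. If $p\mid d$, then $p\nmid a$ because $a^2-b^2d=\pm4$. In that case \eqref{modp2} shows that $P_1(p)\equiv P_{-1}(p)\pmod{p^2}$ if and only if $p\mid bh$.
\end{remark}

\begin{example}
Take $p=7$. For $d=21$ we have $h=1$ and $\ve=(5+\sqrt{21})/2$, and \eqref{modp2} reads $P_\rho(7)\equiv29-7\rho\pmod{49}$. The actual values are $P_1(7)=1296$ and $P_{-1}(7)=90000$. For $d=5$ we have $M(5)=5^5$, $W=105/2$ and $\Theta_1\equiv\Theta_{-1}\equiv5\pmod7$. Here \eqref{modp3} returns $P_1(7)=36$ and $P_{-1}(7)=225$ modulo $343$.
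\end{example}

The next theorem goes to all orders. Fix an embedding of the algebraic numbers in $\mathbb C_p$. We write $\log$ for the $p$-adic logarithm, which vanishes on roots of unity, and $\ln$ for the natural logarithm. For $k\ge2$ and $x\in\Z_p$ we use the $p$-adic Hurwitz zeta values
\[
Z_k(x)=\frac1{k-1}\lim_{s\to\infty}\frac1{p^s}\sum_{0\le j<p^s,\ p\nmid x+j}(x+j)^{1-k}.
\]
For a primitive character $\theta$ of conductor $f$ we put $B_{k,\theta}=f^{k-1}\sum_{0\le r<f}\theta(r)B_k(r/f)$. In a subscript, a product of characters stands for the primitive character inducing it.

\begin{theorem}\label{T2}
Let $p$ be an odd prime and let $\rho=\pm1$.

{\rm(i)} Suppose that $p\nmid d$, and put $\Lambda=(p\chi(p)-1)h\sqrt d\,\log\ve$. For every positive integer $n$ prime to $d$, the quotient $Q_\rho(n)=P_\rho(pn)/P_\rho(n)$ lies in $1+p\Z_p$, and
\begin{equation}\label{exact1}
\begin{aligned}
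\log Q_\rho(n)={}&n\Big(\frac{p-1}2\log M(d)+\rho\chi(n)\Lambda\Big)\\
&+\sum_{k=2}^\infty\frac{(pn)^k}k\sum_{\substack{0<c<d\\ \chi(c)=\rho}}
\Big(2\frac{c^k}{d^k}Z_k\Big(\Big\{\frac{pnc}d\Big\}\Big)-Z_k(0)\Big).
\end{aligned}
\end{equation}

{\rm(ii)} Suppose that $d=pm$, and write $\chi=(\frac\cdot p)\psi$ with $\psi$ of conductor $m$. For each odd character $\xi$ modulo $p$ put
\[
\lambda_\xi=\frac1{p-1}\sum_{j=1}^{p-1}\bar\xi(j)\log j,\qquad
J_\xi=\begin{cases}\sum_{j=1}^{p-1}\xi(j)\big(\frac{1-j}p\big)&\text{if }\xi\ne(\frac\cdot p),\\[2pt]
1-p\psi(p)&\text{if }\xi=(\frac\cdot p).\end{cases}
\]
Then
\begin{equation}\label{exact2}
\log P_\rho(p)=\sum_\xi\lambda_\xi\Big(\Big(\varphi(d)+\bar\xi(m)\prod_{\ell\mid m}(1-\xi(\ell))\Big)B_{1,\xi}-\rho\,\bar\xi(m)J_\xi B_{1,\chi\xi}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Since $Q_\rho(1)=P_\rho(p)$, and \eqref{modp2} gives $P_\rho(p)$ modulo $p$, these formulae determine $P_\rho(p)$ modulo every power of $p$. Part (i), and with it \eqref{modp3}, could also be derived from Lin's expansion and the $p$-adic class number formula. Our main contributions are the ramified cases above and Theorem \ref{T3} below.
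\end{remark}

Let $p>3$ with $p\nmid d$, and let $p^v\,\|\,pn$. We shall see in \eqref{third} that \eqref{exact1} implies
\begin{equation}\label{pure}
Q_\rho(n)\equiv\exp\Big(n\Big(\frac{p-1}2\log M(d)+\rho\chi(n)\Lambda\Big)\Big)\pmod{p^{2v}}.
\end{equation}
For $n=1$ this is Sun's congruence. For $n=p^{v-1}$ it is an analogue for the prime power $p^v$, and it needs no invariants of $E$ other than $d$, $h$ and $\ve$.

The right side of \eqref{pure} depends on $n$ only through $\chi(n)$ and, continuously, through $n\in\Z_p$. For $\kappa\ge1$ we call $p$ \emph{$\kappa$-sharp for $E$} if, whenever $s\ge v\ge\kappa$, there are a sign $\rho$ and positive integers $n,n'$ such that
\[
n\equiv n'\equiv p^{v-1}\ (\mathrm{mod}\ p^s),\quad \chi(n)=\chi(n')\ne0,\quad
Q_\rho(n)\not\equiv Q_\rho(n')\ (\mathrm{mod}\ p^{2v+\kappa}).
\]
At such a prime, no formula that depends on $n$ in this way can give both $Q_1(n)$ and $Q_{-1}(n)$ modulo $p^{2v+\kappa}$, whatever invariants of $E$ and $p$ it uses. In particular, at a $1$-sharp prime there is no such formula modulo $p^3$.

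\begin{theorem}\label{T3}
{\rm(i)} Fix a prime $p>3$. Among the prime discriminants $d\equiv1\pmod4$, those with $\Theta_1\equiv\Theta_{-1}\equiv0\pmod p$ have upper density at most $2/p$.

{\rm(ii)} Fix $E$, and let $\ell$ be the largest prime factor of $d$. The primes that are not $1$-sharp for $E$ have upper density at most $600(\ln\ell)/\ell$ among all primes.

{\rm(iii)} For every $E$, some prime is $\kappa$-sharp for some $\kappa$. Hence the factor $2$ in the exponent of the modulus in \eqref{pure} is best possible for every real quadratic field.
\end{theorem}

\begin{remark}
The bound in (ii) tends to $0$ as $d\to\infty$. It is less than $1$ when $\ell>5200$, hence for all but finitely many $E$. The proof of (ii) needs the freedom to vary $n$. We expect that $p\nmid\Theta_\rho$ for almost all $p$ when $E$ is fixed, which would be the corresponding assertion for $n=1$ alone, but we have not proved this.
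\end{remark}

Sections 2 and 3 contain the auxiliary results. The three theorems are proved in Section 4.

\section{On the sums $\sum_{0<j<x,\ p\nmid j}j^{-k}$ in $\Z_p$}

We use the Volkenborn integral $\int g(u)\,du=\lim_{s\to\infty}p^{-s}\sum_{0\le j<p^s}g(j)$. For locally analytic $g$ on $\Z_p$, the integral $\int g(x+u)\,du$ exists and is continuous in $x$, and
\begin{equation}\label{volk}
\int g(-u)\,du=\int g(u+1)\,du=g'(0)+\int g(u)\,du
\end{equation}
(see [R, Chapter 5, Section 5]). Let $\log^*$ equal $\log$ on $\Z_p^\times$ and $0$ on $p\Z_p$. Put
\[
\gamma=\int\log^*u\,du,\qquad Z_1(x)=\gamma-\int\log^*(x+u)\,du.
\]

\begin{lemma}\label{L1}
For $k\ge1$ and $x\in\Z_p$ we have
\begin{equation}\label{fe}
Z_k(x)-Z_k(x+1)=\begin{cases}x^{-k}&\text{if }p\nmid x,\\0&\text{if }p\mid x,\end{cases}
\qquad Z_k(1-x)=(-1)^{k-1}Z_k(x).
\end{equation}
Also $Z_k(0)=0$ if $k=1$ or $2\mid k$. The numbers $Z_1(x)$, $Z_2(x)$ and $p(k-1)Z_k(x)$ lie in $\Z_p$. For each positive integer $e$ prime to $p$,
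\begin{equation}\label{dist}
\sum_{0\le i<e}Z_2\Big(\frac{x+i}e\Big)=e^2Z_2(x).
\end{equation}
If $p>3$, then $Z_3(x)\in\Z_p$ and $2Z_2(x)\equiv B_{p-2}(x)\pmod p$.
\end{lemma}

\begin{proof}
Both relations in \eqref{fe} are instances of \eqref{volk}. At $x=0$ they give $Z_k(0)=0$ for even $k$, and $Z_1(0)=0$ by definition. Thus $Z_k(x)=-\sum_{0<j<x,\ p\nmid j}j^{-k}$ for $k\in\{1,2\}$ and $x=1,2,\ldots$. By continuity, $Z_1$ and $Z_2$ take values in $\Z_p$. For $p>3$ and positive integers $x$ we get
\[
Z_2(x)\equiv-\sum_{0\le j<x}j^{p-3}=-\frac{B_{p-2}(x)}{p-2}\equiv\frac{B_{p-2}(x)}2\pmod p,
\]
and this extends to $\Z_p$ by continuity.

The sum of the $i$th powers of the units modulo $p^s$ is divisible by $p^{s-1}$, and it is divisible by $p^s$ if $p-1\nmid i$. This gives the remaining integrality statements. Finally, by \eqref{fe} the two sides of \eqref{dist} vanish at $x=0$ and change by the same amount under $x\mapsto x+1$. Being continuous, they are equal.
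\end{proof}

Modulo $p$, the function $Z_1$ has period $p$, and so does $Z_2$ when $p>3$. For a $p$-integral rational $t\in[0,1)$ we have $\{pt\}\equiv-\fl{pt}\pmod p$. Hence \eqref{fe} gives
\begin{equation}\label{harm}
Z_1(\{pt\})\equiv-\sum_{0<j\le pt}\frac1j,\qquad Z_2(\{pt\})\equiv\sum_{0<j\le pt}\frac1{j^2}\pmod p,
\end{equation}
the second congruence being for $p>3$.

The following is a form of Lin's expansion. We include a short proof in our notation.

\begin{theorem}\label{T21}
Let $t\in(0,1)$ be a $p$-integral rational number and let $n$ be a positive integer. Put $q=pn$ and $x=\{qt\}$. Then
$R(t)=\binom{q-1}{\fl{qt}}\big/\binom{n-1}{\fl{nt}}$ is congruent to $\pm1$ modulo $p$, and
\begin{equation}\label{single}
\log R(t)=\sum_{k=1}^\infty\frac{q^k}k\Big(\big(t^k-(t-1)^k\big)Z_k(x)-Z_k(0)\Big).
\end{equation}
\end{theorem}

\begin{proof}
Cancelling the factors with $p\mid j$ gives $R(t)=\prod_{0<j\le qt,\ p\nmid j}(q-j)/j$, which is $\pm1$ modulo $p$.

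Let $f(u)=u\log u-u$ on $\Z_p^\times$ and $f=0$ on $p\Z_p$, and put $G(z)=\int f(z+u)\,du$. Since $f$ is odd, \eqref{volk} yields $G(z+1)-G(z)=\log^*z$ and $G(1-z)=-G(z)$. In particular $G(0)=G(1)=0$. Therefore
\begin{equation}\label{logR}
\begin{aligned}
\log R(t)&=G(q)-G(q-\fl{qt})-G(1+\fl{qt})\\
&=G(q)-G(x+q(1-t))+G(x-qt).
\end{aligned}
\end{equation}
For a unit $u$ and $y\in p\Z_p$ we have
\begin{equation}\label{taylor}
f(u+y)=f(u)+y\log u+\sum_{k\ge2}\frac{(-y)^ku^{1-k}}{k(k-1)}.
\end{equation}
The Riemann sums defining $(k-1)Z_k$ all lie in $p^{-1}\Z_p$, so we may integrate term by term. This gives
\[
G(z+y)=G(z)+\gamma y+\sum_{k\ge1}Z_k(z)\frac{(-y)^k}k\qquad(z\in\Z_p).
\]
Insert this into \eqref{logR}. The terms with $\gamma$ cancel, and $(-1)^kZ_k(0)=-Z_k(0)$. So \eqref{single} holds.
\end{proof}

Next we need a $p$-adic version of Gauss's digamma formula (compare Diamond [D]). The proof uses an idea of Koblitz [Ko].

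\begin{theorem}\label{T22}
If $p\nmid m$ and $0\le r<m$, then
\begin{equation}\label{gauss}
pZ_1\Big(\frac rm\Big)=\sum_{\zeta^m=1,\ \zeta\ne1}(1-\zeta^{-r})\big(p\log(1-\zeta)-\log(1-\zeta^p)\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the $p$-adic completion of $\Z_p[z,(1-z)^{-1}]$, and let $q=p^s$. The ring $\mathcal R$ contains $(1-z^q)^{-1}$ and $L(z)=p^{-1}\log\big((1-z)^p/(1-z^p)\big)$. In $\Z_p[[z]]$ we have $L(z)=-\sum_{j>0,\ p\nmid j}z^j/j$, so
\[
(z^q-1)L(z)\equiv\sum_{0<j<q,\ p\nmid j}\frac{z^j}j\pmod q.
\]
Since $\mathcal R/q\mathcal R$ embeds in $(\Z/q\Z)[[z]]$, this congruence holds in $\mathcal R$. It may therefore be evaluated at any $m$th root of unity $\zeta\ne1$.

Let $s\to\infty$ with $q\equiv1\pmod m$. For $1\le r\le m$, the sum of $1/j$ over the above $j$ with $j\equiv r\pmod m$ equals $m^{-1}\big(Z_1(r/m)-Z_1((r+q-1)/m)\big)$ by \eqref{fe}. Using $Z_1(0)=Z_1(1)=0$, we find in the limit that
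\[
(\zeta-1)L(\zeta)=\frac1m\sum_{r=1}^m\zeta^r\Big(Z_1\Big(\frac rm\Big)-Z_1\Big(\frac{r-1}m\Big)\Big)
=\frac{1-\zeta}m\sum_{r=0}^{m-1}\zeta^rZ_1\Big(\frac rm\Big).
\]
Fourier inversion and $Z_1(0)=0$ now give \eqref{gauss}.
\end{proof}

We recall Gauss's evaluation and Dirichlet's class number formula. With $\zeta=\e^{2\pi i/d}$ they read
\begin{equation}\label{cnf}
\sum_{0<c<d}\chi(c)\zeta^{jc}=\chi(j)\sqrt d\quad(j\in\Z),\qquad \prod_{0<c<d}(1-\zeta^c)^{\chi(c)}=\ve^{-2h}.
\end{equation}

\begin{corollary}\label{C1}
If $p\nmid m$, then
\begin{equation}\label{triv}
p\sum_{0\le r<m,\ (r,m)=1}Z_1\Big(\frac rm\Big)=(p-1)\log M(m).
\end{equation}
If $p\nmid d$, then $p\sum_{0<r<d}\chi(r)Z_1(r/d)=2\chi(p)\Lambda$. In particular $\Lambda\in p\Z_p$.
\end{corollary}

\begin{proof}
Summing \eqref{gauss} over all $r$ gives $(p-1)m\log m$, and M\"obius inversion gives \eqref{triv}. By \eqref{gauss} and \eqref{cnf}, the second sum equals
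\[
-\sqrt d\,(p-\chi(p))\sum_{0<j<d}\chi(j)\log(1-\zeta^j)=2(p-\chi(p))h\sqrt d\,\log\ve=2\chi(p)\Lambda.\qedhere
\]
\end{proof}

\section{On the values $B_{p-2}(r/\ell)$ modulo $p$}

In this section we construct a non-zero determinant that is divisible by every exceptional prime in a long interval, and we compare it with its size. Playing an auxiliary function against a differential equation modulo many primes goes back to D. V. and G. V. Chudnovsky [CC]. Recently Bachmann [B], building on Matsusaka [M], used a determinant divisible by too many primes to prove that there are infinitely many non-Wolstenholme primes.

\begin{theorem}\label{T31}
Let $\ell$ be an odd prime. Let $\mathcal E$ be the set of primes $p>\ell$ for which there is an integer $\beta$ with $Z_2(r/\ell)\equiv\beta(\frac r\ell)\pmod p$ for all $0\le r<\ell$. Then $\mathcal E$ has upper density at most $600(\ln\ell)/\ell$ among the primes.
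\end{theorem}

\begin{proof}
The claim is trivial unless $\ell>5000$, so we assume this. Let $\zeta$ be a primitive $\ell$th root of unity. Put $\mathcal O=\Z[\zeta]$, $\Omega=\{\zeta^j:(\frac j\ell)=1\}$ and $g=|\Omega|=(\ell-1)/2$. The \emph{size} of an element of $\Q(\zeta)$ means the largest absolute value of its conjugates. We keep $\ell$ fixed, let $T\to\infty$ through multiples of $8$, and put $N=7gT/8$. Write $\partial=z\,\frac{\mathrm d}{\mathrm dz}$.

\smallskip
\emph{Step 1: auxiliary polynomials.} For each $\eta\in\Omega$ write $z=\eta(1+x)$. Let $f_2=\sum_{i\ge1}(-1)^{i-1}x^i/i$, and define $f_0,f_1\in x^2\Q(\zeta)[[x]]$ by
\[
\partial^2f_0=\frac z{1-z},\qquad\partial^2f_1=-\frac1{1-z}.
\]
We seek $A_0,\ldots,A_3\in\mathcal O[z]$ of degree less than $N$, not all zero, such that at every $\eta\in\Omega$
\begin{equation}\label{pade}
A_0+A_2\partial f_0+A_3f_0\equiv A_1+A_2\partial f_1+A_3f_1\equiv A_2+A_3f_2\equiv0\pmod{x^T}.
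\end{equation}
These are $3gT$ linear equations in $7gT/2$ unknowns.

The first $T$ coefficients of $(1-\eta)^T/(1-z)=\sum_{i\ge0}\eta^i(1-\eta)^{T-1-i}x^i$ lie in $\mathcal O$ and have size at most $2^T$. If $\partial f=\sum a_ix^i$, then for $i\ge1$ the coefficient of $x^i$ in $f$ is $(a_{i-1}-a_{i-2}+\cdots\pm a_0)/i$. Put $L_T=\operatorname{lcm}(1,\ldots,T)=\e^{T+o(T)}$. It follows that, after multiplication by $L_T^2(1-\eta)^T$, the first $T$ coefficients of $1$, $f_j$ and $\partial f_j$ lie in $\mathcal O$ and have size at most $2^{T+1}L_T^2$.

For $j<N$, the sizes of the first $T$ coefficients of $z^j=\eta^j(1+x)^j$ add up to at most $\sum_{i\le T}\binom Ni\le(\e g)^T$. So \eqref{pade} is equivalent to a system over $\mathcal O$ whose coefficients have size at most $(\e^3\ell)^T\e^{o(T)}$.

Siegel's lemma [La, Chapter I] says that $I$ homogeneous linear equations in $J>I$ unknowns, with coefficients in $\mathcal O$ of size at most $H\ge1$, have a non-zero solution in $\mathcal O$ of size at most $C(CJH)^{I/(J-I)}$. Here $C$ depends only on $\mathcal O$. In our case the exponent is $6$. We thus obtain a non-zero row $\mathbf A=(A_0,A_1,A_2,A_3)$ satisfying \eqref{pade}, whose coefficients have size at most $(\e^3\ell)^{6T}\e^{o(T)}$.

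\smallskip
\emph{Step 2: a non-zero determinant.} Define an operator on rows of polynomials by
\[
\nabla\mathbf A=(1-z)\partial\mathbf A+(zA_2,\,-A_2,\,(1-z)A_3,\,0).
\]
Let $\Delta\in\mathcal O[z]$ be the determinant with rows $\mathbf A,\nabla\mathbf A,\nabla^2\mathbf A,\nabla^3\mathbf A$. Its coefficients have size at most $(\e^3\ell)^{24T}\e^{o(T)}$. In any characteristic, suppose that
\begin{equation}\label{ode}
(1-z)\partial^2y=w_0z-w_1,\qquad\partial w_0=\partial w_1=0.
\end{equation}
Then the column $\mathbf y=(w_0,w_1,\partial y,y)^{\mathsf t}$ satisfies
\begin{equation}\label{nabla}
((1-z)\partial)^i(\mathbf A\mathbf y)=(\nabla^i\mathbf A)\mathbf y\qquad(i\ge0).
\end{equation}

We claim that $\Delta\ne0$. Over $\mathbb C$, near $z=1/2$, the functions $y$ occurring in \eqref{ode} form a space $V$ with basis $1,\ \ln z,\ \ln^2z,\ \mathrm{Li}_2(z)$. Each such $y$ determines $w_0$ and $w_1$. Suppose that $\Delta=0$. By \eqref{nabla}, the four functions $\mathbf A\mathbf y$ attached to this basis have zero Wronskian. Hence $V_0=\{y\in V:\mathbf A\mathbf y=0\}$ is non-zero. It is stable under monodromy, since the $A_j$ are polynomials.

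The variation around $z=1$ sends $\mathrm{Li}_2(z)$ to $\pm2\pi i\ln z$ and kills the powers of $\ln z$. So $V_0$ contains a non-zero polynomial in $\ln z$. The variation around $z=0$ lowers the degree of such a polynomial by exactly one. So $1\in V_0$, which means that $A_3=0$. Now \eqref{pade} shows that $A_2$ has $gT>N$ zeros counted with multiplicity, whence $A_2=0$. In the same way $A_0=A_1=0$. This contradiction proves the claim.

\smallskip
\emph{Step 3: divisibility.} Let $p\in\mathcal E$ with $T<p\le gT/8$. By \eqref{fe} and the periodicity of $Z_2$ modulo $p$,
\[
\sum_{\substack{0<j<p\\ j\equiv r\ (\mathrm{mod}\ \ell)}}\frac1{j^2}\equiv\frac1{\ell^2}\Big(Z_2\Big(\Big\{\frac r\ell\Big\}\Big)-Z_2\Big(\Big\{\frac{r-p}\ell\Big\}\Big)\Big)\pmod p.
\]
Multiply by $\eta^r$ and sum over $r$ modulo $\ell$. This gives $\sum_{0<j<p}\eta^j/j^2\equiv\tau(1-\eta^p)$, where $\tau=\beta\ell^{-2}\sum_r(\frac r\ell)\eta^r$ is the same for all $\eta\in\Omega$.

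Let $\mathfrak p$ be a prime of $\mathcal O$ above $p$, and work over $\mathcal O/\mathfrak p$. The polynomial
\[
y=\sum_{0<j<p}\frac{z^j}{j^2}-\tau(1-z^p)
\]
vanishes on $\Omega$, and it satisfies \eqref{ode} with $w_0=1$ and $w_1=z^p$. At $\eta\in\Omega$ we have $z^p\equiv\eta^p\pmod{x^p}$. Put $\lambda=(\partial y)(\eta)$. Since $T<p$, two integrations give
\[
\partial y\equiv\partial f_0+\eta^p\partial f_1+\lambda,\qquad y\equiv f_0+\eta^pf_1+\lambda f_2\pmod{x^T}.
\]
By \eqref{pade}, the polynomial $\mathbf A\mathbf y=A_0+A_1z^p+A_2\partial y+A_3y$ vanishes to order at least $T$ at $g$ distinct points. Its degree is less than $N+p\le gT$, so it is zero. By \eqref{nabla}, every row $\nabla^i\mathbf A$ then annihilates the non-zero column $\mathbf y$. Hence $\Delta\equiv0\pmod{\mathfrak p}$. This holds for all $\mathfrak p\mid p$, and $p$ is unramified in $\mathcal O$, so $p$ divides $\Delta$.

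\smallskip
The product of all these primes divides a non-zero coefficient of $\Delta$, so it is at most the size of that coefficient. Allowing for the primes up to $T$, we get
\[
\sum_{p\in\mathcal E,\ p\le gT/8}\ln p\le T+24(3+\ln\ell)T+o(T).
\]
By the prime number theorem, the upper density of $\mathcal E$ is at most $16(73+24\ln\ell)/(\ell-1)$. For $\ell>5000$ this is less than $600(\ln\ell)/\ell$.
\end{proof}

\section{Proofs of Theorems 1.1--1.3}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) In the notation of Theorem \ref{T21}, $Q_\rho(n)=\prod_{\chi(c)=\rho}R(c/d)$. The map $c\mapsto d-c$ permutes the indices without fixed points, and $R(c/d)=R(1-c/d)$ because $d\nmid pnc$. Hence $Q_\rho(n)\equiv1\pmod p$.

Now sum \eqref{single} over $t=c/d$ with $\chi(c)=\rho$. The terms with $k=1$ contribute
\[
\frac{pn}2\sum_{0<r<d,\ (r,d)=1}\big(1+\rho\chi(pn)\chi(r)\big)Z_1\Big(\frac rd\Big)=n\Big(\frac{p-1}2\log M(d)+\rho\chi(n)\Lambda\Big)
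\]
by Corollary \ref{C1}. By \eqref{fe}, replacing $c$ by $d-c$ turns $-(t-1)^kZ_k(x)$ into $t^kZ_k(x)$. This proves \eqref{exact1}.

(ii) Put $\saw y=\{y\}-1/2$ for $y\notin\Z$, and $\saw y=0$ for $y\in\Z$. We use the classical passage from partial character sums to the numbers $B_{1,\theta}$ (compare [SUZ]). Given weights $w(c)$ for $0<c<e$, put $K(j)=\sum_{ej/p\le c<e}w(c)$ for $0<j<p$. Since $\binom{p-1}k=\prod_{0<j\le k}(p-j)/j$, we have
\begin{equation}\label{four}
\begin{aligned}
\sum_{0<c<e}w(c)\log\binom{p-1}{\fl{pc/e}}&=\sum_{j=1}^{p-1}\big(K(p-j)-K(j)\big)\log j\\
&=\sum_{\xi\ \mathrm{odd}}\lambda_\xi\sum_{j=1}^{p-1}\xi(j)\big(K(p-j)-K(j)\big).
\end{aligned}
\end{equation}
For $w=1$ we have $K(j)=e-\lceil ej/p\rceil$, so $K(p-j)-K(j)=2e\saw{j/p}-2\saw{ej/p}$. Thus, for every $e\ge1$,
\begin{equation}\label{Pi}
\log\Pi(e)=2\sum_{\xi\ \mathrm{odd}}\lambda_\xi\big(e-\bar\xi(e)\big)B_{1,\xi}.
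\end{equation}
Since $P_1(p)P_{-1}(p)=\prod_{e\mid d}\Pi(e)^{\mu(d/e)}$ and $d=pm$, it follows that
\begin{equation}\label{prod}
\log\big(P_1(p)P_{-1}(p)\big)=2\sum_{\xi\ \mathrm{odd}}\lambda_\xi\Big(\varphi(d)+\bar\xi(m)\prod_{\ell\mid m}(1-\xi(\ell))\Big)B_{1,\xi}.
\end{equation}

Next take $e=d$ and $w=\chi$. As $\chi$ is even and $\sum_{0<c<d}\chi(c)=\sum_{0<c<d}\chi(c)c=0$, we have
\[
K(p-j)-K(j)=\sum_{0<c\le mj}\chi(c)+\sum_{0<c<mj}\chi(c)=2\sum_{r\bmod d}\saw{r/d}\,\chi(r+mj).
\]
Here $\chi(r+mj)=\psi(r)(\frac{r+mj}p)$. For odd $\xi\ne(\frac\cdot p)$,
\[
\sum_{j=1}^{p-1}\xi(j)\Big(\frac{r+mj}p\Big)=-\bar\xi(m)J_\xi\,\xi(r)\Big(\frac rp\Big).
\]
For $\xi=(\frac\cdot p)$ the same sum equals $-\bar\xi(m)(1-p[p\mid r])$, and
\[
\sum_{r\bmod d}\saw{r/d}\,\psi(r)(1-p[p\mid r])=(1-p\psi(p))B_{1,\psi}.
\]
In both cases the last inner sum in \eqref{four} is $-2\bar\xi(m)J_\xi B_{1,\chi\xi}$. This evaluates $\log(P_1(p)/P_{-1}(p))$, and together with \eqref{prod} it gives \eqref{exact2}.
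\end{proof}

We record a consequence of part (i). Let $p>3$, $p\nmid d$, $(n,d)=1$ and $p^v\,\|\,pn$. By Lemma \ref{L1}, the terms of \eqref{single} with $k\ge3$ vanish modulo $p^{3v}$. Indeed $Z_3$ is integral, and $kv-1-\operatorname{ord}_p(k(k-1))\ge3v$ for $k\ge4$. Also $\sum_{\chi(c)=\rho}Z_2(\{pnc/d\})=0$ by \eqref{fe}. Therefore
\begin{equation}\label{third}
\begin{aligned}
\log Q_\rho(n)\equiv{}&n\Big(\frac{p-1}2\log M(d)+\rho\chi(n)\Lambda\Big)\\
&+\frac{(pn)^2}d\sum_{\substack{0<c<d\\ \chi(c)=\rho}}c\,Z_2\Big(\Big\{\frac{pnc}d\Big\}\Big)\pmod{p^{3v}}.
\end{aligned}
\end{equation}
This implies \eqref{pure}. For $n=1$ the last term is congruent to $p^2\Theta_\rho$ modulo $p^3$.

\begin{proof}[Proof of Theorem \ref{T3}]
(i) For $p\nmid m$ put $\delta(m)=p^{-2}\big(\log\Pi(m)-(p-1)m\log m\big)$. By \eqref{gran}, $\delta(m)\in\Z_p$. If $d\ne p$ is prime, then $M(d)=d^d$ and $\Pi(d)=P_1(p)P_{-1}(p)$. So \eqref{third} gives $\delta(d)\equiv\Theta_1+\Theta_{-1}\pmod p$.

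Fix $m$ with $0<m<p$. By \eqref{Pi}, $\log\Pi(m+pi)$ is an affine function of $i=0,1,2,\ldots$. By \eqref{taylor},
\[
(m+pi)\log(m+pi)\equiv m\log m+pi(1+\log m)+\frac{p^2i^2}{2m}\pmod{p^3}.
\]
Hence $\delta(m+pi)\equiv\delta(m)+Ai+i^2/(2m)\pmod p$ with $A$ independent of $i$. Taking $i=1$ shows that $A\in\Z_p$. This quadratic has at most two roots modulo $p$. So the $d$ in question lie in at most $2(p-1)$ of the $p(p-1)$ reduced classes modulo $p^2$. The prime number theorem for progressions modulo $4p^2$ finishes the proof of (i).

\smallskip
For the other two parts, let $p>3$ with $p\nmid d$, and define
\[
S(r)=\sum_{0<c<d}\chi(c)\,c\,Z_2\Big(\Big\{\frac{rc}d\Big\}\Big)\qquad\text{for }(r,d)=1.
\]
We first show that $p$ is $\kappa$-sharp if $S(r)\not\equiv0\pmod{p^\kappa}$ for some $r$. Given $s\ge v\ge\kappa$, we may increase $s$ so that $s\ge3v$. Choose positive integers $n\equiv n'\equiv p^{v-1}\pmod{p^s}$ with $pn\equiv r\equiv-pn'\pmod d$. Then $\chi(n)=\chi(n')\ne0$. Since $S(-r)=-S(r)$, \eqref{third} gives
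\[
\sum_{\rho=\pm1}\rho\log\frac{Q_\rho(n)}{Q_\rho(n')}\equiv\frac{2p^{2v}}dS(r)\not\equiv0\pmod{p^{2v+\kappa}}.
\]
So $Q_\rho(n)\not\equiv Q_\rho(n')\pmod{p^{2v+\kappa}}$ for some $\rho$, as required.

Now let $\ell$ be an odd prime factor of $d$, and write $d=\ell d'$. For a character $\theta$ modulo $\ell$ put $Y(\theta)=\sum_{0<r<\ell}\theta(r)Z_2(r/\ell)$. By \eqref{fe}, $Y(\theta)=0$ if $\theta$ is even. Suppose that $\theta$ is odd and $\theta\ne(\frac\cdot\ell)$. Then
\begin{equation}\label{SY}
\sum_{\substack{0<r<d\\(r,d)=1}}\theta(r)S(r)=\sum_{0<c<d}\chi(c)\bar\theta(c)c\sum_{\substack{0<r<d\\(r,d)=1}}\theta(r)Z_2\Big(\frac rd\Big)=C_\theta Y(\theta),
\end{equation}
where
\[
C_\theta=\sum_{0<c<d}\chi(c)\bar\theta(c)c\times\sum_{e\mid d'}\mu(e)\theta(e)\Big(\frac{d'}e\Big)^2.
\]
In the last step of \eqref{SY} we removed the condition $(r,d')=1$ with the M\"obius function and applied \eqref{dist}.

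The character $\chi\bar\theta$ is odd and primitive modulo $d$, so the first factor of $C_\theta$ is $dB_{1,\chi\bar\theta}\ne0$. The second factor is $d'^2\prod_{\ell'}(1-\theta(\ell')/\ell'^2)\ne0$, the product being over the primes $\ell'\mid d'$. Thus $C_\theta$ is a non-zero algebraic integer independent of $p$.

\smallskip
(ii) Let $\ell$ be the largest prime factor of $d$. We may assume that $\ell$ is odd, since the bound is trivial otherwise. Let $p>\ell$ be a prime dividing the norm of no $C_\theta$; this excludes only finitely many primes. If $p$ is not $1$-sharp, then all $S(r)$ vanish modulo $p$. By \eqref{SY}, $Y(\theta)\equiv0\pmod p$ for every $\theta\ne(\frac\cdot\ell)$. Since $p\nmid\ell-1$, orthogonality of characters shows that $p$ lies in the set $\mathcal E$ of Theorem \ref{T31}. That theorem gives the bound.

\smallskip
(iii) It suffices to find a prime $p>3$, $p\nmid d$, for which $S$ is not identically zero. Let $\ell$ again be the largest prime factor of $d$.

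Suppose that $\ell\ge5$, and let $p$ be the next prime after $\ell$. Then $7\le p<2\ell$ by Bertrand's postulate. If $S$ vanished identically, \eqref{SY} would make $Z_2(r/\ell)$ proportional to $(\frac r\ell)$. In particular $Z_2(\{2p/\ell\})=\pm Z_2(\{p/\ell\})$. By \eqref{harm} this means one of two things:
\[
\fl{2p/\ell}=2\ \text{ and }\ \tfrac54\equiv\pm1\ (\mathrm{mod}\ p),\qquad\text{or}\qquad
\fl{2p/\ell}=3\ \text{ and }\ \tfrac{49}{36}\equiv\pm1\ (\mathrm{mod}\ p).
\]
The first is impossible. The second forces $(\ell,p)=(11,13)$ or $(13,17)$, and for these pairs $\fl{2p/\ell}=2$. So $S$ is not identically zero.

If $\ell\le3$, then $d\in\{8,12,24\}$, and we take $p=7$. For $k=0,\ldots,6$ the sums $\sum_{0<j\le k}j^{-2}$ are $0,1,3,0,4,6,0$ modulo $7$. By \eqref{harm}, $S(7)\equiv6,6,2\pmod7$ for $d=8,12,24$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose first that $p\nmid d$. Then \eqref{modp2} is Sun's theorem, so let $p>3$ and consider \eqref{modp3}. Put $\lambda=(p-\chi(p))\log\ve$ and $\sigma=\chi(p)^{[N(\ve)=-1]}$. Modulo $p$, the power $\ve^p$ is congruent to $\ve$ or $\bar\ve$ according as $\chi(p)$ is $1$ or $-1$. Hence $p\mid\lambda$ and $\ve^{p-\chi(p)}=\sigma\exp\lambda$. Since $p-\chi(p)$ is even, we also have $\bar\ve^{\,p-\chi(p)}=\sigma\exp(-\lambda)$. Subtracting gives
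\[
b\sqrt d\,u_{p-\chi(p)}\equiv2\sigma\lambda\pmod{p^3}.
\]
Therefore $\Lambda=\chi(p)h\sqrt d\,\lambda\equiv W\pmod{p^3}$. Now \eqref{modp3} follows on exponentiating \eqref{third} with $n=1$.

From now on let $d=pm$, $\chi=(\frac\cdot p)\psi$ and $\nu=(p-1)/2$. Put $H_k=\sum_{0<j\le k}1/j$, so that $\binom{p-1}k\equiv(-1)^k(1-pH_k)\pmod{p^2}$ for $0\le k<p$. For $c$ prime to $d$, the sum $\fl{c/m}+\fl{(d-c)/m}$ equals $p-1$ if $m>1$ and equals $p$ if $m=1$. Pairing $c$ with $d-c$, we obtain
\begin{equation}\label{split}
(-1)^{[d=p](p-1)/4}P_\rho(p)\equiv1-\frac p2\Sigma_0-\rho\,\frac p2\Sigma_1\pmod{p^2},
\end{equation}
where
\[
\Sigma_0=\sum_{0<c<d,\ (c,d)=1}H_{\fl{c/m}},\qquad\Sigma_1=\sum_{0<c<d}\chi(c)H_{\fl{c/m}}.
\]

Let $\beta_i=\sum_{k=1}^{p-1}k^iH_k$. For $1\le e\le p-1$, summation by parts gives
\[
\sum_{i<e}\binom ei\beta_i=\sum_{k=1}^{p-1}\big((k+1)^e-k^e\big)H_k=p^eH_{p-1}-\sum_{k=1}^{p-1}k^{e-1}\equiv[e=1]\pmod p.
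\]
This is the recursion for the Bernoulli numbers, so $\beta_i\equiv B_i(0)\pmod p$ for $0\le i\le p-2$. As $\nu\le p-2$, it follows that
\begin{equation}\label{mom}
\sum_{k=0}^{p-1}H_k\equiv1,\qquad\sum_{k=0}^{p-1}(k+x)^\nu H_k\equiv B_\nu(x)\pmod p\quad(x\in\Z_p).
\end{equation}

To evaluate $\Sigma_0$, sum over all $c\in[0,d)$ prime to $m$ and then remove the multiples of $p$. By \eqref{mom}, \eqref{harm} and \eqref{triv},
\begin{align*}
p\Sigma_0&=p\varphi(m)\sum_{k=0}^{p-1}H_k-p\sum_{0\le c<m,\ (c,m)=1}H_{\fl{pc/m}}\\
&\equiv p\varphi(m)+(p-1)\log M(m)\pmod{p^2}.
\end{align*}
Modulo $p^2$ we have $(p-1)\log\ell\equiv\ell^{p-1}-1$ for $\ell\mid m$, and $p\equiv(p^p-p)/(p-1)$. Hence $p\Sigma_0\equiv\varphi(m)F\pmod{p^2}$. Multiplying by $p-1$ gives
\begin{equation}\label{S0}
-p\Sigma_0\equiv\varphi(d)F\pmod{p^2}.
\end{equation}

To evaluate $\Sigma_1$, write $c=mk+r$. Euler's criterion and \eqref{mom} give
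\begin{equation}\label{S1}
\Sigma_1\equiv\sum_{0\le r<m}\psi(r)\sum_{k=0}^{p-1}(mk+r)^\nu H_k\equiv mB_{\nu,\psi}\pmod p.
\end{equation}
It remains to show that
\begin{equation}\label{aac}
B_{\nu,\psi}\equiv\frac{hb}a\pmod p.
\end{equation}
Congruences of this kind are due to Kiselev [Ki] and to Ankeny, Artin and Chowla [AAC]. For $m=1$, \eqref{aac} is their classical congruence $B_{(p-1)/2}\equiv hb/a\pmod p$ (see [W, Theorem 5.37]). For $m>1$ we give a proof by Kummer's logarithmic derivative, which also covers $p=3$.

Let $\zeta=\e^{2\pi i/d}$, and let $\eta\in\overline{\mathbb F}_p$ be the reduction of a primitive $m$th root of unity. The cyclotomic polynomials satisfy $\Phi_d\equiv\Phi_m^{p-1}\pmod p$, and $\nu+1\le p-1$. Hence there is a ring homomorphism
\[
\phi:\Z[\zeta]\to\overline{\mathbb F}_p[X]/(X^{\nu+1}),\qquad\zeta\mapsto\eta\,\e^X,
\]
where $\e^X$ is the truncated exponential. When $\phi(u)$ is invertible, let $D(u)$ be the $(\nu-1)$th derivative of $\phi(u)'/\phi(u)$ at $X=0$. Then $D(uu')=D(u)+D(u')$.

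Put $\tau=\sum_{r\bmod m}\psi(r)\eta^r$, so that $\tau^2=\pm m\ne0$. By \eqref{cnf} and the Chinese remainder theorem,
\[
\phi(\sqrt d)=\tau\sum_{i=0}^\nu\frac{X^i}{i!}\sum_{j=1}^{p-1}j^{\nu+i}=-\tau\frac{X^\nu}{\nu!}.
\]
Thus $D(\ve)=-\tau b/a$. On the other hand, in characteristic zero we have the identity
\[
\sum_{0<r<m}\psi(r)\frac{\eta^r\e^X}{\eta^r\e^X-1}=\tau\,\frac{\sum_{0<j<m}\psi(j)\e^{jX}}{\e^{mX}-1}=\tau\sum_{k\ge1}B_{k,\psi}\frac{X^{k-1}}{k!},
\]
whose first equality is a partial fraction decomposition in $\e^X$. Its terms of degree less than $\nu$ are $p$-integral and can be reduced. For $(c,d)=1$, the number $D(1-\zeta^c)$ is $c^\nu$ times the $(\nu-1)$th derivative of $\eta^c\e^X/(\eta^c\e^X-1)$ at $0$, and $\chi(c)c^\nu\equiv\psi(c)\pmod p$. Therefore, in $\overline{\mathbb F}_p$,
\[
\sum_{0<c<d,\ (c,d)=1}\chi(c)D(1-\zeta^c)=(p-1)\,\tau\,\frac{B_{\nu,\psi}}\nu=2\tau B_{\nu,\psi}.
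\]
By \eqref{cnf}, the left side equals $-2hD(\ve)=2\tau hb/a$. This proves \eqref{aac}.

Finally, \eqref{S1} and \eqref{aac} give $-p\Sigma_1/2\equiv-bdh/(2a)=W\pmod{p^2}$. Substituting this and \eqref{S0} into \eqref{split} yields \eqref{modp2}.
\end{proof}

\end{document}
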